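\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\title{A near-linear time algorithm for generating a Hamilton cycle\\ in a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge3$ be fixed. We give an algorithm that runs in time $n(\log n)^{O(1)}$ and, with high probability, finds a Hamilton cycle in a random $d$-regular graph on $n$ vertices. Moreover, the distribution of its output is within total variation distance $o(1)$ of the uniform distribution on the Hamilton cycles of the input. The same holds for perfect matchings and 2-factors.
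\end{abstract}

\section{Introduction}

This paper concerns the time needed to find a Hamilton cycle in $G_{n,d}$, the uniformly random simple $d$-regular graph on $n$ vertices. Here $d\ge 3$ is fixed and $dn$ is even. We show that near-linear time suffices for every $d$, including the cubic case, and that in this time one can even choose a Hamilton cycle almost uniformly at random.

Robinson and Wormald \cite{RW92,RW94} proved that $G_{n,d}$ is Hamiltonian with high probability (w.h.p.). Their second moment argument does not exhibit a cycle. Frieze \cite{F88} had given a polynomial time algorithm for $d\ge85$, and Frieze, Jerrum, Molloy, Robinson and Wormald \cite{FJMRW} gave one for every $d\ge 3$. The latter algorithm generates random 2-factors with the Markov chain of Jerrum and Sinclair \cite{JS} until one of them is connected, and so it produces an almost uniform Hamilton cycle. It is far from linear: each sample is expensive, and only about one 2-factor in $\sqrt n$ is connected.

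Fast algorithms are known for neighboring problems. Frieze and Haber \cite{FH} find a Hamilton cycle in time $n^{1+o(1)}$ in a random graph with minimum degree three and large constant average degree. Anastos and Frieze \cite{AF} find a maximum matching in $G_{n,d}$ in linear expected time. There are polynomial time algorithms for finding Hamilton cycles in strong expanders of large degree \cite{DMMPS}, and for sampling perfect matchings in strong regular expanders \cite{ENO} and, very recently, in all graphs \cite{OAI}. See \cite{Fbib} for further references. To our knowledge, no near-linear time algorithm was known for finding a Hamilton cycle in $G_{n,3}$, or for sampling Hamilton cycles or perfect matchings of $G_{n,d}$.

Our starting point is the work of Bal, Bennett, Bohman and Frieze \cite{BBBF}. They discuss a two-step program for the sparsest random graphs: build a 2-matching with few components, and then convert it into a Hamilton cycle. For $G_{n,3}$ they carry out the first step, showing that a greedy algorithm leaves $\tilde\Theta(n^{1/5})$ components. The second step is difficult because the greedy algorithm exposes almost every edge, and a cubic graph has no edges to hold in reserve. We keep the two steps but replace the greedy algorithm. Our 2-matching stays almost uniformly distributed throughout, so the edges outside it remain random although the algorithm has looked at them many times.

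\begin{theorem}\label{thm:main}
For every $d\ge3$ there are a constant $C$ and a randomized algorithm, with running time $O(n\log^Cn)$ on every input, that has the following property. W.h.p.\ $G=G_{n,d}$ is such that the output on $G$ is within total variation distance $o(1)$ of a uniformly random Hamilton cycle of $G$. In particular, the algorithm finds a Hamilton cycle in $G_{n,d}$ w.h.p.
\end{theorem}

\begin{theorem}\label{thm:factors}
Theorem \ref{thm:main} also holds with 2-factors in place of Hamilton cycles and, for even $n$, with perfect matchings.
\end{theorem}

\begin{corollary}\label{cor:pack}
W.h.p.\ one can find $\lfloor (d-1)/2\rfloor$ edge-disjoint Hamilton cycles in $G_{n,d}$ in time $n(\log n)^{O(1)}$. For odd $d$ this decomposes the graph into Hamilton cycles and a perfect matching.
\end{corollary}

The exponent $C$ is large and we have not tried to reduce it. Like \cite{FJMRW}, we use the known lower bound on the number of Hamilton cycles, so this is not a new proof that one exists.

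Several ingredients come from earlier work. Section \ref{sec:one} adapts the argument by which Chen, Feng, Ju, Miao, Yin and Zhang \cite{CFJMYZ} sharpened the mixing time of the Jerrum--Sinclair chain, together with McQuillan's method of pairing half-edges \cite{McQ}. Goel, Kapralov and Khanna \cite{GKK} used random alternating walks to find matchings quickly. Comparing a walk with prescribed ends to two free walks is a device also used by Brada\v c and Janzer \cite{BJ}. The main new step is a rule for augmenting along a random walk that preserves the uniform distribution up to an error of $(\log n)^{O(1)}/n$, even when there are almost linearly many defects.

Section \ref{sec:alg} describes the algorithm and Section \ref{sec:meas} the measures that we track. Section \ref{sec:heur} explains informally why the algorithm works. Sections \ref{sec:walk}--\ref{sec:three} analyze its phases, and Section \ref{sec:end} completes the proofs.

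\section{The Algorithm}\label{sec:alg}

We use the configuration model \cite{Bol}. Each vertex has $d$ \emph{points}, and $G$ is a uniformly random pairing of the $dn$ points. The pairs are the edges. With probability bounded away from zero $G$ is simple, and conditional on this it is distributed as $G_{n,d}$. All implicit constants may depend on $d$, and $n$ is large.

Fix $b\in\{1,2\}$ with $bn$ even, and put $a=d-b$. We need $b=1$ only for perfect matchings. A \emph{$b$-matching} is a set $F$ of edges with maximum degree at most $b$. Its edges and their points are \emph{red}, and all others are \emph{blue}. A vertex $v$ carries $r(v)=b-\deg_F(v)$ \emph{holes}, so it has $a+r(v)$ blue points. The total number of holes is $K=K(F)$. Our parameters are
\[
L=\lceil\log n\rceil,\quad T=3L^2,\quad J=L^2,\quad \ell_0=L^{20},\quad \ell_1=L^{14},\quad \theta=L^{-22},\quad \eta=(\theta/4)^d .
\]
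A cycle is \emph{short} if it has fewer than $\ell_0$ vertices, \emph{long} if it has more than $n/\ell_1$, and \emph{medium} otherwise.

\subsection{Markings}
A \emph{marking} chooses $b$ of the $d$ points at every vertex. Give an edge weight $1$, $\theta$ or $1+\theta^2$ according as it has $0$, $1$ or $2$ marked points. Let $\mu$ be the distribution on markings proportional to the product of the edge weights. A \emph{heat-bath update} picks a uniformly random vertex and resamples its marks from $\mu$, conditional on all other marks.

\subsection{The walk}
Given $F$, let the \emph{mass} $m(e)$ of an edge be $1$ if it is blue and $a/b$ if it is red. For distinct edges $e,f$ meeting at a vertex with $r$ holes, set
\begin{equation}\label{eq:cond}
c(e,f)=\begin{cases}
\dfrac{a}{b(a+r)}&\text{if $e$ and $f$ have different colors,}\\[3mm]
\dfrac{dr}{b(a+r)(a+r-1)}&\text{if both are blue and $r>0$,}\\[3mm]
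0&\text{otherwise.}
\end{cases}
\end{equation}
At either end of $e$ we have $\sum_f c(e,f)=m(e)$. So there is a Markov chain $P$ on directed edges which, having entered a vertex along $e$, leaves it along $f$ with probability $c(e,f)/m(e)$. In a multigraph we read these definitions in terms of points. If $F$ has no holes, the chain simply alternates between red and blue.

Let $Q=(I+P)/2$. To \emph{run the walk} from $e_1$, take $T$ steps of $Q$ and record the moves. The result is a sequence $\omega=(e_1,\dots,e_t)$ with vertices $v_0,\dots,v_t$, where $t-1$ has distribution $\mathrm{Bin}(T,1/2)$.

\subsection{One run}
A run consists of the following phases. For Theorem \ref{thm:factors} it outputs $F$ after Phase 2.

\begin{description}
\item[Phase 1.] Start from any marking and make $\lceil\eta^{-9}nL^2\rceil$ heat-bath updates. Then put each edge with two marked points into $F$, independently, with probability $1/(1+\theta^2)$.
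\item[Phase 2.] While $F$ has holes, call \textsc{Fill}.
\item[Phase 3.] Now $F$ is a 2-factor. If it has a short cycle, or more than $J$ medium cycles, the run fails. Otherwise, while $F$ has a medium cycle, call \textsc{Absorb}.
\item[Phase 4.] Output $F$ if it is a Hamilton cycle. Otherwise the run fails.
\end{description}

\noindent\textbf{Subroutine} \textsc{Fill}:
\begin{enumerate}
\item Choose a uniformly random hole, at $v_0$ say, and a uniformly random blue edge $e_1$ leaving $v_0$. Run the walk from $e_1$. If $e_t$ is blue, accept the walk with probability
\[
\frac{r(v_t)-\one_{v_t=v_0}}{a+r(v_t)} .
\]
\item Repeat Step 1 until a walk is accepted, at most $\lceil L^2n/K\rceil$ times. The run fails if no walk is accepted, or if the accepted walk repeats a vertex.
\item \emph{Shift} the colors: for $i<t$ give $e_i$ the old color of $e_{i+1}$, and make $e_t$ red.
\end{enumerate}

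\noindent\textbf{Subroutine} \textsc{Absorb}:
\begin{enumerate}
\item Choose, each uniformly at random, a medium cycle $Z$, an ordered pair $(x,y)$ of consecutive vertices of $Z$, a blue edge leaving $x$ and a blue edge entering $y$.
\item Run the walk from the first of these edges until a walk $\omega$ ends with the second. The run fails if this has not happened after $L^2n$ attempts.
\item Let $F'$ be obtained by exchanging the colors on $\omega$ and on the edge $xy$ of $Z$. Call the move \emph{valid} if $\omega$ is a path that meets $Z$ only in $x$ and $y$, every other cycle of $F$ that meets $\omega$ is long, and every cycle of $F'$ that meets $\omega$ is long. If the move is valid, replace $F$ by $F'$. Otherwise the run fails.
\end{enumerate}

The algorithm makes $L^{20}$ independent runs and returns the first output, if there is one.

We shall see that a successful call of \textsc{Fill} removes two holes. Keeping the holes in a list, Phase 2 therefore takes time $\sum_K (n/K)L^{O(1)}=nL^{O(1)}$. A valid move destroys one medium cycle and creates no short or medium cycle, so \textsc{Absorb} is called at most $J$ times. The whole algorithm takes time $nL^{O(1)}$.

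\section{The Measures}\label{sec:meas}

Let $\cG$ be the set of simple pairings whose adjacency eigenvalues, apart from the largest, all have absolute value at most $d-1/20$. We use two results about $G_{n,d}$.
\begin{itemize}
\item[(F1)] W.h.p.\ all eigenvalues but the largest have absolute value at most $2\sqrt{d-1}+1/10$ (Friedman \cite{Fri}). Hence a random simple pairing lies in $\cG$ w.h.p.
\item[(F2)] Let $X$ count Hamilton cycles, perfect matchings ($n$ even) or 2-factors, and let $\E X$ be its mean in the configuration model. Then $X(G_{n,d})/\E X$ converges in distribution to an almost surely positive random variable (Janson \cite{Jan}; for 2-factors, Robalewska \cite{Rob}).
\end{itemize}

We follow measures on pairs $(G,F)$, where $G$ ranges over all pairings. For a signed measure $\alpha$ put
\[
\|\alpha\|=\sum_{G\in\cG}\sum_F|\alpha(G,F)| .
\]
Each step of the algorithm acts by a substochastic kernel that leaves $G$ unchanged, the missing mass being failure. So no step increases $\|\cdot\|$.

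\subsection{The measures $\nu_K$}
The number of markings that include all the points of $F$ is
\[
W(F)=\prod_v\binom{a+r(v)}{r(v)} .
\]
If the marking in Phase 1 has distribution exactly $\mu$, then the pair consisting of the marking and $F$ has probability proportional to $\theta^{K(F)}$. So $F$ has distribution $\mu_G(F)\propto\theta^{K(F)}W(F)$.

For even $K$, let $N_K$ be the sum of $W(F)$ over the pairs $(G,F)$ with $K$ holes, and let $\nu_K(G,F)=W(F)/N_K$ on these pairs. To sample from $\nu_K$, choose a marking, declare all but $K$ of the marked points red, and pair the red points and the blue points separately, all uniformly. In particular,
\[
N_K=\binom db^{n}\binom{bn}{K}(bn-K-1)!!\,(an+K-1)!!,
\]
and therefore
\begin{equation}\label{eq:ratio}
\frac{N_K}{N_{K-2}}=\frac{(bn-K+2)(an+K-1)}{K(K-1)} .
\end{equation}
Let $\nu$ be the mixture of the $\nu_K$ with weights proportional to $\theta^KN_K$. Then
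\begin{equation}\label{eq:w}
\nu(G,F)=\mathbb P(G)\,w(G)\,\mu_G(F)
\end{equation}
for a function $w\ge0$ with $\E w=1$. By \eqref{eq:ratio}, consecutive weights of the mixture have ratio at most $1/2$ once $K\ge2d\theta n$. Hence
\begin{equation}\label{eq:Ktail}
\nu(K>4d\theta n)=O(n^{-10}).
\end{equation}

\subsection{The measures $\rho_j$}
Let $b=2$. Let $\Omega_j$ be the set of pairs in which $F$ is a 2-factor with no short cycle and exactly $j$ medium cycles. Write $\rho_j$ for the uniform distribution on $\Omega_j$, and $\rho_H$ for the uniform distribution on the pairs in which $F$ is a Hamilton cycle. Under each of these measures, the blue pairing is uniform conditional on the red one. Put
\[
s=\nu_0(\Omega_0\cup\dots\cup\Omega_J),\qquad h=\rho_0(F\text{ is a Hamilton cycle}).
\]

\begin{lemma}\label{lem:cycles}
We have $s=\Omega(L^{-10})$ and $h=\Omega(L^{-7})$.
\end{lemma}

\begin{proof}
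Under $\nu_0$, trace the red cycles one after another. When $i-1$ vertices are still unvisited, the current cycle closes with probability $1/(2i-1)$, independently of the past. Let $\xi_i$ indicate this event, and set $\xi_{n+1}=1$. The cycle lengths are the gaps between consecutive ones in $\xi_1,\dots,\xi_{n+1}$, where $\xi_1=1$. For $1\le u\le u'\le n$, the probability that $\xi_i=0$ for all $u<i\le u'$ is $\Theta(\sqrt{u/u'})$.

On $\Omega_0$ we have $\xi_i=0$ for $2\le i\le n/\ell_1$, and so $h=\Omega(\ell_1^{-1/2})$.

The event $\xi_2=\dots=\xi_{\ell_0}=0$ has probability $\Theta(\ell_0^{-1/2})$. Given this event, the expected number of short cycles is at most $\ell_0/n+\sum_{i>\ell_0}\ell_0/(2i-1)^2\le1/3$. Finally $\E\,2^{\xi_1+\dots+\xi_n}\le2n$, so there are more than $J$ cycles with probability at most $2n2^{-J}$. Thus $s=\Omega(\ell_0^{-1/2})$.
\end{proof}

\section{The expected behavior of a run}\label{sec:heur}

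This section is informal, and nothing later depends on it. We expect a run to pass through the measures
\[
\nu_K\to\nu_{K-2}\to\dots\to\nu_0,\qquad \rho_j\to\rho_{j-1}\to\dots\to\rho_0,
\]
where $K$ is about $\theta n$ and $j$ is of order $\log n$.

\subsection{Why does \textsc{Fill} introduce so little bias?}
A reversible move carries one uniform distribution to another if the total weight of the moves out of a state is constant, and so is the total weight of the moves into a state. Our walk is longer than its mixing time, so both totals depend only on the number of holes. For this the walk must not stop at the first hole that it meets. It has to pass through holes, and \eqref{eq:cond} and the shift are designed to make that reversible.

The remaining error comes from self-intersections, and is about $T^2/n$ per call. It would be too large if we began with linearly many holes. Phase 1 lets us begin with only about $\theta n$.

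\subsection{Why are medium cycles absorbed and short ones rejected?}
Reversing a call of \textsc{Absorb} creates a cycle from a red path whose ends are joined by a blue edge. There are typically $\Theta(\ell)$ such paths with between $\ell$ and $2\ell$ vertices. Their number is concentrated only when $\ell$ is large, so absorbing short cycles would bias the output. On the other hand, rejection disposes of short cycles, and of unwanted long ones, at a cost of only $\sqrt{\ell_0\ell_1}$ repetitions.

\section{A useful lemma}\label{sec:walk}

If $F$ has $K$ holes, the total mass of the directed edges is
\[
M_K=(an+K)+\frac ab(bn-K)=\Theta(n).
\]
Since $c$ is symmetric, $m/M_K$ is stationary for $P$. Define the \emph{weight} of a walk $\omega=(e_1,\dots,e_t)$ by
\[
\wt_F(\omega)=\mathbb P\bigl(\mathrm{Bin}(T,1/2)=t-1\bigr)\,\frac{\prod_{i=1}^{t-1}c(e_i,e_{i+1})}{\prod_{i=1}^{t}m(e_i)} .
\]
The weight is unchanged when $\omega$ is reversed. The walk run from $e_1$ equals $\omega$ with probability $m(e_t)\wt_F(\omega)$.

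\begin{lemma}\label{lem:mix}
Let $G\in\cG$, and let $F$ be any $b$-matching of $G$, with $K$ holes. For all directed edges $e,e'$ and all $u\ge L^2$,
\[
Q^u(e,e')=(1+O(n^{-10}))\,m(e')/M_K .
\]
In particular, the walks with given first and last directed edges have total weight $(1+O(n^{-10}))/M_K$.
\end{lemma}

\begin{proof}
Let $f$ be a real function on the directed edges, and let $\cE$ be the sum of $(f(e)-f(e'))^2$ over the transitions of $P$ that have positive probability. We claim that $f$ is within squared distance $O(\cE)$ of a constant.

The transitions at a vertex $v$ form a bipartite graph between its incoming and outgoing edges. If $r(v)=0$, this graph has two components. One consists of the incoming blue and outgoing red edges, and the other of the incoming red and outgoing blue edges. Let $g_1(v)$ and $g_2(v)$ be the averages of $f$ on these two components.

If $r(v)>0$, the graph is connected. Indeed, there are at least two blue edges at $v$. If there are three or more, the blue-to-blue transitions already connect them. If there are two, then there is also a red edge, because $d\ge3$, and it connects them. In this case let $g_1(v)=g_2(v)$ be the average of $f$ over the whole graph.

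The components have bounded size, so the squared deviations of $f$ from these averages sum to $O(\cE)$. Let $u,v$ be adjacent. If $uv$ is red, then $f(u\to v)$ has been compared with both $g_1(u)$ and $g_2(v)$. If it is blue, then $f(v\to u)$ has. Summing over ordered adjacent pairs,
\[
\sum_{(u,v)}(g_1(u)-g_2(v))^2=O(\cE).
\]
The left side is the Dirichlet form of $(g_1,g_2)$ on the bipartite double cover of $G$, whose spectral gap is at least $1/20$. So $g_1$ and $g_2$ are within squared distance $O(\cE)$ of one and the same constant. This proves the claim.

All masses and all nonzero values of $c$ lie between positive constants. So in $\ell^2(m)$ there is $\gamma=\gamma(d)>0$ with $\langle f,(I-P)f\rangle\ge\gamma\|f\|_2^2$ whenever $f$ has mean zero. As $P$ is a contraction, such $f$ satisfy
\[
\|Qf\|_2^2\le\tfrac12\|f\|_2^2+\tfrac12\langle f,Pf\rangle\le(1-\gamma/2)\|f\|_2^2 .
\]
Iterating this $u\ge L^2$ times gives the lemma.
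\end{proof}

\section{Phase 1 mixes rapidly}\label{sec:one}

\begin{lemma}\label{lem:one}
For every simple $G$, the output of Phase 1 is within total variation distance $O(n^{-10})$ of $\mu_G$.
\end{lemma}

\begin{proof}
Edge weights lie in $[\theta,2]$. Hence, conditional on the marks at any set of other vertices, every choice of marks at a vertex has probability at least $\eta$.

A \emph{swap} $x$ for a marking $A$ is a pair of points at one vertex, exactly one of which is marked. Write $A^x$ for the result of moving the mark, and $\nabla_xf(A)=f(A)-f(A^x)$. With $\Ent(g)=\E[g\log g]-\E g\log\E g$, we prove that
\begin{equation}\label{eq:lsi}
\Ent_\mu(f^2)=O(\eta^{-5}\theta^{-4}L)\sum_A\mu(A)\sum_x(\nabla_xf(A))^2 .
\end{equation}
The double sum is at most $2n/\eta$ times the Dirichlet form of the heat-bath chain. So \eqref{eq:lsi} gives this chain a log-Sobolev constant $\alpha=\Omega(\eta^{8}/(nL))$. The chain is reversible and has nonnegative spectrum. By \cite{DS}, it is therefore within distance $\varepsilon$ of $\mu$ after $O(\alpha^{-1}(\log\log(1/\min\mu)+\log(1/\varepsilon)))$ steps. Since $\min\mu\ge\eta^n$, the lemma follows.

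\medskip\noindent\emph{Revealing one vertex at a time.}
Order the vertices uniformly at random as $u_1,\dots,u_n$. Let $\tau$ denote the marks at $u_1,\dots,u_{i-1}$, let $\mu^\tau$ be the corresponding conditional distribution, and put $v=u_i$. Let $\pi$ be the distribution of the marks at $v$ under $\mu^\tau$, and let $g(\beta)=\E[f^2\mid\tau,\beta]^{1/2}$ for each possible set $\beta$ of marks at $v$. By the chain rule, $\Ent_\mu(f^2)$ is the sum over $i$ of the expectation of $\Ent_\pi(g^2)$.

Since $\max g^2\le\eta^{-1}\E_\pi g^2$, we have
\[
\Ent_\pi(g^2)\le\frac{\Var_\pi(g^2)}{\E_\pi g^2}\le 4\eta^{-1}\Var_\pi(g).
\]
Write $\beta\sim\beta'$ if the two sets differ by a swap. Any two sets are joined by a bounded number of swaps, so
\begin{equation}\label{eq:local}
\Ent_\pi(g^2)=O(\eta^{-3})\sum_{\beta\sim\beta'}\pi(\beta)\pi(\beta')\,(g(\beta)-g(\beta'))^2 .
\end{equation}

\medskip\noindent\emph{A coupling.}
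Let $U,U'$ be independent samples from $\mu^\tau$, and let $D$ be the set of points marked in exactly one of them. At each vertex, choose a uniformly random bijection between the points of $D$ marked in $U$ and those marked in $U'$. Call its pairs \emph{links}. The links, together with the edges that have both points in $D$, partition $D$ into paths and cycles, which we call \emph{trails}. Write $|R|$ for the number of links in a trail $R$.

Suppose that $U,U'$ have marks $\beta\sim\beta'$ at $v$. Then there is exactly one link at $v$. Let $R$ be its trail, and swap all the links of $R$ in both $U$ and $U'$. On each edge the two markings are either unchanged or interchanged, so $\mu^\tau(U)\mu^\tau(U')$ is preserved. The links remain admissible and have the same probability. This operation is an involution that interchanges $\beta$ and $\beta'$. Therefore $U$ and its image $U^R$ form a coupling of $\mu^{\tau,\beta}$ and $\mu^{\tau,\beta'}$. By the triangle inequality in $L^2$, the sum in \eqref{eq:local} is at most
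\begin{equation}\label{eq:coupled}
\E\bigl[\one_{U(v)\sim U'(v)}\,(f(U)-f(U^R))^2\bigr].
\end{equation}

\medskip\noindent\emph{Congestion.}
Pass from $U$ to $U^R$ one swap at a time. Begin with the link at $v$, continue through its lower-numbered point as far as possible, and then treat any remaining links in order on the other side. By Cauchy--Schwarz, $(f(U)-f(U^R))^2$ is at most $|R|$ times the sum of the squared increments.

Consider the step that swaps a link $x$. Let $A,B$ be obtained from $U,U'$ by making all the earlier swaps. These swaps form an interval of $R$. So on all but at most two edges the two markings have been preserved or interchanged, and
\[
\mu^\tau(U)\mu^\tau(U')\le16\theta^{-4}\mu^\tau(A)\mu^\tau(B).
\]
The links have the same probability for $(A,B)$ as for $(U,U')$. Moreover $A$, $B$, the links, $x$ and $v$ together determine $U$ and $U'$. Hence \eqref{eq:coupled} is at most
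\begin{equation}\label{eq:cong}
16\theta^{-4}\sum_A\mu^\tau(A)\sum_x(\nabla_xf(A))^2\;\E\bigl[|R_x|\,\one_{R_x\text{ has a link at }v}\bigr].
\end{equation}
The last expectation is over $B\sim\mu^\tau$ and the links of $(A,B)$. Here $R_x$ is the trail containing $x$, taken to be empty if $x$ is not a link.

Follow $R_x$ in either direction, revealing $B$ and the links only at the vertices reached. At each new vertex, $B$ agrees with $A$ with conditional probability at least $\eta$, and then the trail stops. A vertex has at most $d$ links, so $\E|R_x|^2=O(\eta^{-2})$, uniformly in $A$ and $\tau$.

Given $u_1,\dots,u_{i-1}$, the vertex $v$ is uniform among the other $n-i+1$ vertices. Averaging over $v$, the last expectation in \eqref{eq:cong} is therefore $O(\eta^{-2}/(n-i+1))$. Now average over $\tau$ and the ordering, insert the result in \eqref{eq:local}, and sum over $i$. This gives \eqref{eq:lsi}.
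\end{proof}

\section{Phase 2 preserves the measure}\label{sec:two}

\subsection{The shift is reversible}
Let $\omega$ be a path of positive weight for $F$, whose first and last edges are blue and whose two end vertices carry holes. Let $F'$ be the result of the shift. For a vertex $v$ of $\omega$, let $k(v)$ be $b$ minus the number of red edges at $v$ that are not in $\omega$. This number is the same for $F$ and $F'$.

By \eqref{eq:cond}, the weight of a path is positive exactly when no two consecutive edges are red and $k(v)\ge1$ at every internal vertex. Our path also has $k(v)\ge 1$ at both ends. Since $e_t$ was blue, no two consecutive edges are red after the shift. So $F'$ is a $b$-matching. It has one more edge than $F$, and so two fewer holes.

Write $r'$ for the number of holes of $F'$ at a vertex, and define
\[
\sigma_{F'}(\omega)=\begin{cases}1&\text{if $e_1$ is red in $F'$,}\\[1mm]
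\dfrac da\cdot\dfrac{r'(v_0)}{a+r'(v_0)}&\text{if $e_1$ is blue in $F'$.}\end{cases}
\]
Conversely, take a $b$-matching $F'$ and a path $\omega$ whose last edge is red and for which $\sigma_{F'}(\omega)\wt_{F'}(\omega)>0$. Then $k(v)\ge1$ at every vertex of $\omega$. Undoing the shift, with $e_1$ made blue, gives a pair $(F,\omega)$ of the above kind. So the shift is a bijection between these two kinds of pairs.

\begin{lemma}\label{lem:balance}
For corresponding pairs $(F,\omega)$ and $(F',\omega)$,
\[
W(F)\,\frac{r(v_0)}{a+r(v_0)}\,\frac{r(v_t)}{a+r(v_t)}\,\wt_F(\omega)=\frac ab\,W(F')\,\sigma_{F'}(\omega)\,\wt_{F'}(\omega).
\]
\end{lemma}

\begin{proof}
Consider an internal vertex with $k(v)=k$, in either coloring. It has $k-1$ holes if one of its two path edges is red, and $k$ holes otherwise. The product of its factor in $W$ and its factor $c$ in the weight is
\[
\frac{(a+k-2)!}{a!\,(k-1)!}\cdot\frac ab\qquad\text{or}\qquad\frac{(a+k-2)!}{a!\,(k-1)!}\cdot\frac db
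\]
in these two cases. An end vertex with $k(v)=k$ contributes $\binom{a+k-1}{k-1}$ if its path edge is red. If its path edge is blue it contributes $\binom{a+k}{k}\frac{k}{a+k}$, which is the same, apart from the extra factor $d/a$ in $\sigma_{F'}$.

Suppose that $\omega$ has $q$ red edges in $F$. They meet $2q$ internal vertices. After removing the factors that are common to both colorings, the left side of the identity becomes
\[
\Pi=(a/b)^{2q}(d/b)^{t-1-2q}(b/a)^q .
\]
In $F'$ there are $q+1$ red edges on $\omega$, including $e_t$. If $e_1$ is red they meet $2q$ internal vertices. If $e_1$ is blue they meet $2q+1$, and the resulting factor $a/d$ cancels the extra factor $d/a$. In both cases $W(F')\sigma_{F'}(\omega)\wt_{F'}(\omega)$ becomes $(b/a)\Pi$.
\end{proof}

\subsection{One call of \textsc{Fill}}
Let $\Phi$ be the kernel of one call of \textsc{Fill}.

\begin{lemma}\label{lem:fill}
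For even $K$ with $2\le K\le4d\theta n$, we have $\|\nu_K\Phi-\nu_{K-2}\|=O(T^2/n)$.
\end{lemma}

\begin{proof}
Let $G\in\cG$. By Lemma \ref{lem:mix}, an attempt is accepted with probability $(1+O(n^{-10}))(K-1)/M_K$. The chance that all attempts are rejected is $e^{-\Omega(L^2)}$. So \textsc{Fill} uses a given path $\omega$ with probability
\[
(1+O(n^{-10}))\,\frac{M_K}{K(K-1)}\,\frac{r(v_0)}{a+r(v_0)}\,\frac{r(v_t)}{a+r(v_t)}\,\wt_F(\omega).
\]
By Lemma \ref{lem:balance} and \eqref{eq:ratio},
\begin{equation}\label{eq:push}
\frac{(\nu_K\Phi)(G,F')}{\nu_{K-2}(G,F')}=(1+O(n^{-10}))\,\frac{(a/b)M_K}{(bn-K+2)(an+K-1)}\sum_\omega\sigma_{F'}(\omega)\wt_{F'}(\omega),
\end{equation}
where the sum is over the paths whose last edge is red in $F'$.

First extend this sum to all walks whose last edge is red. There are $bn-K+2$ choices for that directed edge. The sum of $\sigma_{F'}$ over the choices of the first directed edge is
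\[
(bn-K+2)+\frac da(K-2)=\frac ba(an+K-2).
\]
By Lemma \ref{lem:mix}, the right side of \eqref{eq:push} then becomes
\[
(1+O(n^{-10}))\,\frac{an+K-2}{an+K-1}\cdot\frac{M_K}{M_{K-2}}=1+O(1/n).
\]

It remains to remove the walks that are not paths. Reverse them. Since $\sigma_{F'}/m$ is bounded, their contribution is $O(\varepsilon(G,F'))$, where $\varepsilon(G,F')$ is the probability that the walk run from a uniformly random red directed edge repeats a vertex. Thus
\[
\|\nu_K\Phi-\nu_{K-2}\|=O(1/n)+O(\E_{\nu_{K-2}}\,\varepsilon).
\]
To bound the expectation, fix the colors of the points and reveal the two pairings as the walk proceeds. Until a vertex is repeated, each new edge leads to a uniformly random one of $\Omega(n)$ unpaired points of its color. Only $O(T)$ of these belong to visited vertices. Hence $\E_{\nu_{K-2}}\varepsilon=O(T^2/n)$.
\end{proof}

Let $\alpha_2$ be the image of $\nu$ under Phase 2. Adding the errors in Lemma \ref{lem:fill} and using \eqref{eq:Ktail}, we obtain
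\begin{equation}\label{eq:alpha2}
\|\alpha_2-\nu_0\|=O(\theta T^2)=O(L^{-18}).
\end{equation}

\section{Phase 3 preserves the measure}\label{sec:three}

In this section $b=2$ and there are no holes, so $M_0=2an$. Put $\delta=L^{-10}$.

\subsection{Walks with prescribed ends}
Fix a red 2-factor $F$ with no short cycle and at most $J$ medium cycles, and pair the blue points uniformly at random. We consider two kinds of \emph{request}, which describe a call of \textsc{Absorb} and its reversal.
\begin{enumerate}
\item[(i)] We are given consecutive vertices $x,y$ of a medium cycle, and a blue point at each of them. The walks considered leave $x$ through the first point and end by entering $y$ through the second.
\item[(ii)] We are given an \emph{arc}. This is a directed subpath of a long cycle, from $x$ to $y$ say, with between $\ell_0$ and $n/\ell_1$ vertices, such that the red neighbors $x'$ of $x$ and $y'$ of $y$ outside the subpath are distinct. We are also given a blue point at each of $x$ and $y$, and we condition on these two points being paired. The walks considered begin with $x\to x'$ and end with $y'\to y$.
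\end{enumerate}
For a family $\mathcal W$ of these walks put $S(\mathcal W)=M_0\sum_{\omega\in\mathcal W}\wt_F(\omega)$.

A red edge of a walk is \emph{inner} if it is neither the first nor the last edge. Call the walk \emph{spread} if $t\ge5$, and every inner red edge lies on a long cycle and is at distance more than $n/\ell_1$ in $F$ from every other red edge of the walk. A repeated red edge counts as being at distance zero from itself. A spread walk is a path.

\begin{lemma}\label{lem:spread}
For every request,
\begin{enumerate}
\item[(a)] $\E\,S(\text{paths})\le1+O(\delta)$ and $\E\,S(\text{spread walks})\ge1-O(\delta)$;
\item[(b)] $\E[\one_{\cG}\,S(\text{walks that are not spread})]=O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run one walk from the prescribed first edge and an independent walk from the reverse of the prescribed last edge. Reveal the partner of a blue point only when it is needed. Regard $x$ and $y$, and in case (ii) also $x'$ and $y'$, as visited from the start.

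Call an arrival along a blue edge \emph{bad} if it is on a medium cycle, or within distance $n/\ell_1+1$ in $F$ of a visited vertex. Until a bad arrival occurs, every blue point from which a walk leaves has an unrevealed partner. There are $O((J+T)n/\ell_1)$ bad destinations, so
\begin{equation}\label{eq:bad}
\mathbb P(\text{some arrival is bad})=O(T(J+T)/\ell_1)=O(\delta).
\end{equation}

(a) Only odd $t$ contribute. The number of edges is odd with probability $1/2$, and is less than $5$ with probability $e^{-\Omega(L^2)}$. Fix an odd $t$ and consider the last blue edge of the first walk. In case (i) it must arrive at a prescribed point. In case (ii) it must arrive at $y'$, and be followed by a prescribed one of the two red edges there.

If the walk is to be a path, this blue edge has not been revealed before. So the conditional probability of the required ending is at most $(1+O(T/n))/(an)$ in case (i), and at most $(1+O(T/n))/(2n)$ in case (ii). If no earlier arrival was bad, it is at least $1/(an)$ and $1/(2n)$ respectively, and for $t\ge5$ the resulting walk is spread. Dividing by the mass of the last edge, which is $1$ or $a/2$, gives $(1+O(T/n))/(an)$ in both cases. Since $M_0=2an$, part (a) follows from \eqref{eq:bad}.

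(b) Let $G\in\cG$. Walks with $t<5$ contribute $e^{-\Omega(L^2)}$. Divide the $T$ lazy steps into three blocks of $L^2$ steps. Any other failure to be spread is witnessed by at most two red edges, and hence within two of the blocks.

Sum over the steps of the remaining block. By Lemma \ref{lem:mix}, this produces a factor $(1+o(1))/M_0$, whichever directed edges that block has to join. Recall that the weight is invariant under reversal. So what remains is the probability of seeing the witness in a walk from the first edge, in a walk from the reversed last edge, or in two independent such walks, according to which block was summed out. In each case a witness requires a bad arrival. Taking expectations and applying \eqref{eq:bad} proves (b).
\end{proof}

Suppose that we exchange the colors on a spread walk and on the edge $xy$ of the request. Every edge of the walk that becomes red has an end on an inner red edge. The old red path that starts at this end and survives the exchange has more than $n/\ell_1$ vertices. So every new cycle containing an edge of the walk is long.

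In case (i), it follows that the move is valid. In case (ii), the inner red edges avoid the arc, so the only other new cycle is the medium cycle formed by the arc and $xy$. Hence the exchange is the reversal of a valid move.

\subsection{One call of \textsc{Absorb}}
Let $\Psi$ be the kernel of one call of \textsc{Absorb}.

\begin{lemma}\label{lem:absorb}
For $1\le j\le J$, we have $\|\rho_j\Psi-\rho_{j-1}\|=O(\delta)$.
\end{lemma}

\begin{proof}
For $(G,F)\in\Omega_j$ define
\[
A(G,F)=\sum\frac{S(\text{walks giving valid moves})}{2j|Z|a^2},
\]
summed over the requests of type (i), where $Z$ is the cycle containing $x$ and $y$. The coefficients $1/(2j|Z|a^2)$ are the probabilities in Step 1 of \textsc{Absorb}, and they sum to one.

For $(G,F')\in\Omega_{j-1}$ define
\[
Y(G,F')=\sum\frac1\ell,\qquad B(G,F')=\sum\frac{S(\text{walks giving reversals of valid moves})}{\ell}.
\]
Both sums are over the requests of type (ii) for $F'$ whose two blue points are paired in $G$, and $\ell$ is the number of vertices of the arc.

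A valid move from $F$ to $F'$ along $\omega$ corresponds to exactly one term of $B(G,F')$, whose arc is $Z-xy$. In particular $\ell=|Z|$. The path $\omega$ has one more red edge in $F'$ than in $F$, so $\wt_{F'}(\omega)=(2/a)\wt_F(\omega)$. The measures $\rho_j$ and $\rho_{j-1}$ are uniform. Hence there is a number $\kappa$, depending only on $n,d,j$, such that each valid move contributes $\kappa$ times as much to $\E_{\rho_j}A$ as its reversal contributes to $\E_{\rho_{j-1}}B$. Thus
\begin{equation}\label{eq:kappa}
\E_{\rho_j}A=\kappa\,\E_{\rho_{j-1}}B .
\end{equation}
For $G\in\cG$, Lemma \ref{lem:mix} shows that Step 2 of \textsc{Absorb} selects $\omega$ with probability $(1+O(n^{-10}))M_0\wt_F(\omega)$. So for such $G$,
\begin{equation}\label{eq:push2}
(\rho_j\Psi)(G,F')=(1+O(n^{-10}))\,\kappa\,B(G,F')\,\rho_{j-1}(G,F').
\end{equation}

We next show that $Y$ is concentrated. Fix $F'$, and put $\bar Y=2a\sum_{\ell_0\le\ell\le n/\ell_1}1/\ell$. The long cycles contain $(1-O(J/\ell_1))n$ vertices. Each of these vertices starts two arcs of every permitted size, except possibly the largest. Each arc gives $a^2$ requests, and the two points of a request are paired with probability $1/(an-1)$. So $\E Y=(1+O(\delta))\bar Y$.

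Also, $Y$ is a linear combination of the indicators that given pairs of blue points are paired, with coefficients in $[0,4/\ell_0]$. Two different pairs are both present with probability at most $1/((an-1)(an-3))$. Hence $\Var Y=O(\bar Y/\ell_0+\bar Y^2/n)$. As $\ell_0^{-1/2}=\delta$, we obtain
\begin{equation}\label{eq:Y}
\E|Y-\bar Y|=O(\delta\bar Y).
\end{equation}

Valid moves and their reversals use paths, and every spread walk gives one. So Lemma \ref{lem:spread}(a) yields $\E_{\rho_j}A=1+O(\delta)$ and $\E_{\rho_{j-1}}B=(1+O(\delta))\bar Y$. By \eqref{eq:kappa}, $\kappa\bar Y=1+O(\delta)$.

On $\cG$, every request has $S(\text{all walks})=1+O(n^{-10})$. Lemma \ref{lem:spread}(b) therefore gives $\E_{\rho_{j-1}}[\one_\cG|B-Y|]=O(\delta\bar Y)$. Combining this with \eqref{eq:Y},
\[
\E_{\rho_{j-1}}\bigl[\one_\cG\,|\kappa B-1|\bigr]=O(\delta).
\]
The lemma now follows from \eqref{eq:push2}.
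\end{proof}

\section{The distribution of the output}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:one}, replacing Phase 1 by an exact sample from $\mu_G$ in every run changes the distribution of the output by $o(1)$. We make this replacement.

Let $\alpha_3$ and $\alpha_4$ be the images of $\nu$ after Phases 3 and 4. The test at the start of Phase 3 reduces $\nu_0$ to $\sum_{j\le J}\nu_0(\Omega_j)\rho_j$, which has total mass $s$. By \eqref{eq:alpha2} and Lemmas \ref{lem:cycles} and \ref{lem:absorb},
\[
\|\alpha_3-s\rho_0\|=O(L^{-18})+O(sJ\delta)=O(sL^{-8}).
\]
Phase 4 takes $\rho_0$ to $h\rho_H$. Put $p=sh$. Lemma \ref{lem:cycles} gives $p=\Omega(L^{-17})$ and
\begin{equation}\label{eq:final}
\|\alpha_4-p\rho_H\|=O(p/L).
\end{equation}

Let $X=X(G)$ be the number of Hamilton cycles of $G$, and let $q_G(H)$ be the probability that one run on $G$ outputs $H$. By \eqref{eq:w}, $\alpha_4(G,H)=\mathbb P(G)w(G)q_G(H)$. Also $\rho_H(G,H)=\mathbb P(G)/\E X$. So \eqref{eq:final} says that
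\[
\E\Bigl[\one_\cG\sum_H\Bigl|w(G)q_G(H)-\frac p{\E X}\Bigr|\Bigr]=O(p/L).
\]
Condition on $G$ being simple, an event whose probability is bounded away from zero. By Markov's inequality, (F1) and (F2), w.h.p.\ we have $G\in\cG$ and
\[
\sum_H\Bigl|w(G)q_G(H)-\frac p{\E X}\Bigr|\le pL^{-1/2},\qquad w(G)\le L,\qquad X\ge L^{-1/4}\,\E X .
\]
For such $G$, the function $w(G)q_G$ is within relative $\ell^1$ error $L^{-1/4}$ of a constant function of total mass $pX/\E X$. So the output of a run, conditional on success, is within total variation distance $O(L^{-1/4})$ of uniform. Moreover a run succeeds with probability at least $pL^{-5/4}/2\ge L^{-19}$. All $L^{20}$ runs therefore fail with probability at most $e^{-L}$. The running time was bounded in Section \ref{sec:alg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factors}]
Take $b=1$ or $b=2$, and let $X$ count the $b$-factors of $G$. The measure $\nu_0$ is uniform on the pairs in which $F$ is a $b$-factor. Repeat the last argument with $p=1$, using \eqref{eq:alpha2} in place of \eqref{eq:final}.
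\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pack}]
For $d\in\{3,4\}$ this is Theorem \ref{thm:main}. Let $d\ge5$. By induction, the algorithm for degree $d-2$ succeeds with probability $1-o(1)$ outside a set $\mathcal B$ of simple graphs with $\mathbb P(G_{n,d-2}\in\mathcal B)=o(1)$.

Under $\rho_H$ the blue points are paired uniformly. So the expected number of Hamilton cycles $H$ of $G$ with $G-H\in\mathcal B$ is $o(\E X)$. By Markov's inequality and (F2), w.h.p.\ these form an $o(1)$ fraction of the Hamilton cycles of $G_{n,d}$. The cycle $H$ supplied by Theorem \ref{thm:main} therefore satisfies $G-H\notin\mathcal B$ w.h.p., and we continue in $G-H$.
\end{proof}

\end{document}
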